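# The optimal refined Beckner inequalities for diffusion semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolley and Gentil showed that, for $1<p<2$, the curvature condition $CD(\rho,\infty)$ is equivalent to a refined local Beckner inequality and to its reverse form. We find the optimal form of both inequalities. Each is strictly stronger than the known one at every nontrivial value of $(P_tf)^p/P_t(f^p)$. The main step is a uniqueness theorem for a free boundary problem for the Ornstein–Uhlenbeck operator. It also yields sharp inequalities with closed-form constants for every $p>1$, such as $3\|g\|_2^2\le\|\nabla g\|_2^2+2\sqrt6\,\|g\|_{4/3}^2$ in Gauss space.

## 1. Setting and known results

Let $(P_t)$ be a Markov diffusion semigroup on $\mathbb R^n$, not necessarily symmetric, with carré du champ $\Gamma$. The condition $CD(\rho,\infty)$ means $\Gamma_2\ge\rho\Gamma$.

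As in [BG, BL], we assume that the usual $\Gamma$-calculus is valid on the class $\mathcal A$ of test functions. These are smooth and bounded, with bounded $\Gamma$. The class contains $C_c^\infty$ and is stable under composition with smooth functions. Let $\mathcal A_+$ be the set of its elements with positive infimum. Put
$$C_t=\frac{1-e^{-2\rho t}}{\rho},\qquad D_t=\frac{e^{2\rho t}-1}{\rho}\qquad(C_t=D_t=2t\text{ if }\rho=0).$$
For $p>1$ and $f\in\mathcal A_+$, write
$$q=\frac2p,\qquad \theta=2-q,\qquad k=\frac2\theta=\frac p{p-1},\qquad r_t(f)=\frac{(P_tf)^p}{P_t(f^p)}\in(0,1].$$

We study the inequalities
$$A\big(r_t(f)\big)\,P_t(f^p)\le\frac{p^2}4\,C_t\,P_t\big(f^{p-2}\Gamma(f)\big),\tag{F}$$
$$D_t\,\Gamma(P_tf)\le B\big(r_t(f)\big)\,(P_tf)^2.\tag{R}$$
The main theorem of Bolley and Gentil [BG] concerns $1<p<2$. It says that each of (F) and (R), required for all $t$ and $f$, is equivalent to $CD(\rho,\infty)$ when $A$ and $B$ are
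$$A_0(s)=\frac{1-s^\theta}{\theta^2},\qquad B_0(s)=\frac{s^{-q}(1-s^\theta)}{(p-1)^2}.$$
For $p=2$ this is Bakry's characterization by the local Poincaré inequalities. The function $A_0$ is due to Arnold and Dolbeault [AD], who treated invariant measures. It improves Beckner's function $(1-s)/\theta$ [Be].

The local logarithmic Sobolev inequalities and Jensen's inequality also give (F) with $A=\Lambda$ and (R) with $B=4\Lambda$, where
$$\Lambda=\Lambda(s)=\frac{\log(1/s)}{2(p-1)}.$$
These bounds are better for small $s$.

Later refinements bring in other functionals of $f$:

- Ivanisvili and Volberg [IV] replace the energy density by a smaller nonquadratic one.
- Duggal, Malliaris, Melbourne and Roberto [DMMR] develop local and reverse versions of that method.
- Brigati, Dolbeault and Simonov [BDS] prove stability estimates involving Hermite projections.
- Hariya [H] obtains a remainder involving the entropy of order $2p-2$, for $4/3\le p<2$.

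To my knowledge, the optimal $A$ and $B$ have not been determined before. Our results dominate every inequality of type (F) or (R) that follows from these works. We do not claim to recover their statements about other functionals.

## 2. New results

Let $\gamma$ be the standard Gaussian measure on $\mathbb R$, with density $\varphi$, distribution function $\Phi$ and tail $\bar\Phi=1-\Phi$. Norms refer to $\gamma$. For $0\le g\in H^1(\gamma)$, $g\ne0$, and $\lambda>0$, set
$$E(g)=\frac{\|g'\|_2^2}{\|g\|_2^2},\qquad r(g)=\frac{\|g\|_q^2}{\|g\|_2^2},\qquad K(\lambda)=\sup_g\frac{\lambda-E(g)}{r(g)}.$$
Beckner's inequality says that $K(\lambda)=\lambda$ when $p\le2$ and $\lambda\le1/\theta$. Our first theorem covers the whole range beyond this threshold.

**Theorem 1.** *Let $p>1$ and $\lambda>1/\theta$.*

*(a) There is exactly one pair $(a,g)$, with $a\in\mathbb R$ and $g\in C^1(\mathbb R)\cap L^2(\gamma)$, such that*
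$$g=0\ \text{ on }(-\infty,a],\qquad g'>0\ \text{ and }\ g''-xg'+\lambda g=g^{q-1}\ \text{ on }(a,\infty).\tag{1}$$
*Call this function $g_\lambda$. The nondecreasing maximizers for $K(\lambda)$ are exactly its positive multiples, and $K(\lambda)=\big(\int g_\lambda^q\,d\gamma\big)^{1-p}$.*

*(b) Under $CD(\rho,\infty)$, for all $t>0$ and $g\in\mathcal A_+$,*
$$\lambda\,P_t(g^2)\le C_t\,P_t\Gamma(g)+K(\lambda)\,\big(P_t(g^q)\big)^{2/q}.\tag{2}$$
*For every $\rho$ and $t$, the constant $K(\lambda)$ is optimal in this class of semigroups.*

*(c) Up to constant factors, $g_k=x_+^k$ and $g_{2k}=(x^2-2k+1)^k\,\mathbf 1_{\{x>\sqrt{2k-1}\}}$. Moreover,*
$$K(k)=k(k-1)\Big(\int_0^\infty x^{2k-2}d\gamma\Big)^{1-p},$$
$$K(2k)=4k(k-1)(2k-1)\Big(\int_{\sqrt{2k-1}}^\infty(x^2-2k+1)^{2k-2}d\gamma\Big)^{1-p}.$$

For example, take the heat semigroup at $t=1/2$, with $p=3/2$ or $p=2$. For the standard Gaussian measure in any dimension we obtain
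$$3\|g\|_2^2\le\|\nabla g\|_2^2+2\sqrt6\,\|g\|_{4/3}^2,\qquad 2\|g\|_2^2\le\|\nabla g\|_2^2+4\|g\|_1^2,$$
with equality for $(x_1)_+^3$ and $(x_1)_+^2$ respectively. Theorem 1 includes the range $p>2$, where the usual local Beckner inequality can fail [BG, §3].

For the main theorem, put $m=1/(p-1)$ and $J_\beta(a)=\int(x-a)_+^\beta\,d\gamma$.

**Theorem 2.** *Let $1<p\le2$. The formulas*
$$\Theta\big(r(g_\lambda)\big)=E(g_\lambda)\quad(\lambda>1/\theta),\qquad \Xi\Big(\frac{J_m(a)^p}{J_{m+1}(a)}\Big)=a+\frac{J_{m+1}(a)}{J_m(a)}\quad(a\in\mathbb R)$$
*define functions on all of $(0,1)$. The function $\Theta$ is $C^1$, decreasing and strictly convex. Set $\Theta(1)=\Xi(1)=0$. Then the following are equivalent:*

1. *$CD(\rho,\infty)$ holds.*
2. *(F) holds with $A=\Theta$, for all $t>0$ and $f\in\mathcal A_+$.*
3. *(R) holds with $B=\Xi^2$, for all $t>0$ and $f\in\mathcal A_+$.*

*We have $\Theta>A_0$ and $\Xi^2<B_0$ everywhere on $(0,1)$.*

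*Both functions are optimal. For any fixed $\rho$ and $t>0$, if continuous functions $A$ and $B$ satisfy (F) and (R) for the generator $\partial_x^2-\rho x\partial_x$, then $A\le\Theta$ and $B\ge\Xi^2$.*

If $\rho>0$ and the semigroup is $\mu$-ergodic, letting $t\to\infty$ gives (F) and (2) with $\mu$ and $1/\rho$ in place of $P_t$ and $C_t$.

The next theorem makes the improvement explicit.

**Theorem 3.** *Let $1<p\le2$ and $0<s<1$.*

*(a) $\Theta(s)>\theta^{-2}\psi(s^\theta)\ge\max\{A_0(s),\Lambda(s)\}$, where*
$$\psi(\sigma)=\begin{cases}1-\sigma,&\sigma\ge1/p,\\[1mm] 1-\dfrac{1+\log(p\sigma)}p,&\sigma\le1/p.\end{cases}$$
*The second inequality is strict when $s^\theta<1/p$.*

*(b) If $p<2$ and $1/\theta<\lambda\le2/\theta$, then*
$$K(\lambda)\le\lambda e^{\theta\lambda-1}\Big(\frac{1-\theta}{\theta(\lambda-1)}\Big)^{1-\theta}.$$

*(c) $\Xi(s)^2<\dfrac{s^{-q}-1}{p-1}\le B_0(s)$.*

*(d) Let $-\alpha=-2.338\ldots$ be the largest zero of the Airy function. As $s\to0$,*
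$$\Theta(s)=\Lambda+\alpha\Lambda^{1/3}+O(\log\Lambda),\qquad \Xi(s)^2=4\Lambda-\log\Lambda+O(1).$$

Thus the gain over the logarithmic bounds is unbounded in both directions.

Section 3 reduces the problem to one dimension. The principle of this reduction is known: it goes back to Ehrhard [E] and Bakry–Ledoux [BL], and [K] has a version for heat kernels along Ricci flow. After the reduction, the reverse problem is solved by Hölder's inequality. The main new work is the solution of the nonconvex forward problem in Sections 4–6.

## 3. Reduction to the Gaussian line

Let $I=\varphi\circ\Phi^{-1}$. We use the local isoperimetric inequalities of Bakry and Ledoux ([BL]; see also [BGL, §§8.5–8.6]), whose proofs do not use symmetry. Under $CD(\rho,\infty)$, for $h\in\mathcal A$ with values in $[0,1]$,
$$I(P_th)\le P_t\sqrt{I(h)^2+C_t\Gamma(h)},\qquad \sqrt{D_t\Gamma(P_th)}\le I(P_th).\tag{3}$$
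We also use the compactness of the embedding $H^1(\gamma)\subset L^2(\gamma)$.

Fix $t>0$ and a point $z$, and let $\nu$ be the measure $h\mapsto P_th(z)$. For $f\in\mathcal A_+$, let $f^*$ be the nondecreasing function on $\mathbb R$ whose law under $\gamma$ is the law of $f$ under $\nu$.

**Lemma 4.** *Under $CD(\rho,\infty)$, we have $f^*\in H^1(\gamma)$ and*
$$\|(f^*)'\|_2^2\le C_t\,\nu(\Gamma(f)),\qquad \sqrt{D_t\Gamma(P_tf)(z)}\le\int xf^*\,d\gamma.$$

*Proof.* Let $\varphi_\varepsilon=\varepsilon^{-1}\varphi(\cdot/\varepsilon)$ and $F(y)=\nu\big(\Phi((y-f)/\varepsilon)\big)$. Thus $F$ is the distribution function of $f$ plus an independent Gaussian of variance $\varepsilon^2$. Apply the first inequality in (3) to $h=\Phi((y-f)/\varepsilon)$, and then use Cauchy–Schwarz:
$$I(F(y))^2\le\Big[\nu\Big(\varphi_\varepsilon(y-f)\sqrt{\varepsilon^2+C_t\Gamma(f)}\Big)\Big]^2\le F'(y)\,\nu\Big(\varphi_\varepsilon(y-f)\big(\varepsilon^2+C_t\Gamma(f)\big)\Big).$$
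The increasing function $G_\varepsilon=F^{-1}\circ\Phi$ has distribution function $F$ under $\gamma$, and
$$\|G_\varepsilon'\|_2^2=\int\frac{I(F)^2}{F'}\,dy\le\varepsilon^2+C_t\nu(\Gamma(f)).$$
As $\varepsilon\to0$, a subsequence converges weakly in $H^1(\gamma)$ and strongly in $L^2(\gamma)$. The limit is nondecreasing and has the law of $f$, so it is $f^*$. This proves the first bound.

For the second, let $\chi$ be the convolution of $\min(u_+,1)$ with an even mollifier supported in $[-1,1]$. Then $\sum_{j\ge-1}\chi(u-j)=u+1$ for $u\ge0$. With $h_j=\chi(f/\delta-j)$, this gives the finite decomposition $f+\delta=\delta\sum_{j\ge-1}h_j$. Since $\sqrt\Gamma$ is a seminorm, (3) yields
$$\sqrt{D_t\Gamma(P_tf)(z)}\le\delta\sum_j I(\nu(h_j)).$$
We have $\nu(f>(j+2)\delta)\le\nu(h_j)\le\nu(f>(j-1)\delta)$. By dominated convergence, the right side tends to $\int_0^\infty I(\nu(f>y))\,dy$ as $\delta\to0$. This equals $\int xf^*d\gamma$, because $\int_a^\infty x\,d\gamma=I(\bar\Phi(a))$. ∎

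**The model.** For $\partial_x^2-\rho x\partial_x$ and $z=0$, the measure $\nu$ is the centered Gaussian of variance $C_t$. If $f(y)=G(y/\sqrt{C_t})$, Mehler's formula gives
$$C_t\nu(\Gamma(f))=\|G'\|_2^2,\qquad \sqrt{D_t}\,(P_tf)'(0)=\int xG\,d\gamma.\tag{4}$$
By density and compactness, Lemma 4 for the model gives Ehrhard's inequality: nondecreasing rearrangement does not increase $E(g)$ for $0\le g\in H^1(\gamma)$.

## 4. Uniqueness for the free boundary problem

In this section $p>1$ and $\lambda>1/\theta$. Let $(a,g)$ be as in (1). On $(a,\infty)$ define
$$R=\frac g{g'},\qquad N=R',\qquad b=g^{-\theta}.$$
The equation gives
$$N=1-xR+(\lambda-b)R^2,\qquad b'=-\frac{\theta b}R.\tag{5}$$
Differentiating the first identity and eliminating $x$, we get
$$RN'=N(N-1)+R^2(\lambda N-1)+bR^2(\theta-N).\tag{6}$$

**Lemma 5.** *The function $R$ is an increasing diffeomorphism from $(a,\infty)$ onto $(0,\infty)$. We have $bR^2\to q/2$ at $a$ and $b\to0$ at infinity. Moreover,*
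$$0<N\le n_\lambda:=\max\{\theta/2,\,1/\lambda\}<\theta.$$

*Proof.* **Step 1: behavior at $a$.** Write the equation as
$$(g'\varphi)'=(b-\lambda)g\varphi.\tag{7}$$
Multiply by $g'\varphi$ and integrate. As $x\downarrow a$,
$$\tfrac12(g'\varphi)^2(x)=\int_a^x(g^{q-1}-\lambda g)g'\varphi^2\sim\varphi(a)^2\,\frac{g(x)^q}q.$$
Hence $bR^2=g^q/g'^2\to q/2$, and so $R\to0$. By (5), $N\to1-q/2=\theta/2$.

**Step 2: $g$ and $R$ are unbounded.** Suppose $g$ is bounded. Then $g'\to0$ along a sequence tending to infinity, so $g'\varphi(x)=\int_x^\infty(\lambda-b)g\varphi$. Since $g'>0$ and $b$ decreases, $\lambda-b\ge\delta>0$ for large $x$. Then $g'\ge\delta g\bar\Phi/\varphi\sim\delta g/x$, which contradicts boundedness. Thus $g\to\infty$ and $b\to0$.

Suppose $R\le R_0$. The function $w=g'/g\ge1/R_0$ satisfies $w'=w(x-w)-\lambda+b$. For large $x$, wherever $w\le3x/4$ we have $w'\ge x/(4R_0)-\lambda\ge1$. So $w\ge3x/4$ eventually. Then $g\ge ce^{3x^2/8}$ for large $x$, contradicting $g\in L^2(\gamma)$.

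**Step 3: $N>0$.** Equation (6) has the form $N'=c_1(x)N+R(\theta b-1)$, with $c_1$ continuous. Suppose $N$ has a first zero $x_0$. Then $N'(x_0)\le0$, so $\theta b(x_0)\le1$, and $\theta b<1$ beyond $x_0$. Variation of constants gives $N<0$ on $(x_0,\infty)$. Then $R$ is bounded, contrary to Step 2. Thus $N>0$, which also proves the assertion about $R$.

**Step 4: the upper bound.** Fix $n\in(n_\lambda,\theta)$. By (6),
$$R\,(N-n)'=c_2(x)(N-n)+h,\qquad h=n(n-1)+R^2(\lambda n-1)+bR^2(\theta-n),$$
with $c_2$ continuous. Since $(bR^2)'=bR(2N-\theta)$, the function $h$ is strictly increasing on any interval where $N>\theta/2$.

Near $a$ we have $N<n$. Suppose $N$ first reaches $n$ at $x_0$, so that $h(x_0)\ge0$. Let $(x_0,x_1)$ be the maximal interval to the right of $x_0$ on which $N>\theta/2$. There $h>0$, and so $N>n$. This forces $x_1=\infty$.

Now (6), together with $b\to0$ and $\lambda>1/n$, gives for large $x$
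$$RN'\ge N\big[-1+R^2(\lambda-b-1/n)\big]\ge cNR^2,\qquad c>0.$$
Thus $N'\ge cRR'$, and eventually $R'=N\ge cR^2/4$. So $R$ blows up at a finite point, which is impossible because $g'>0$. Hence $N<n$ everywhere. Let $n\downarrow n_\lambda$. ∎

**Proposition 6.** *Problem (1) has at most one solution.*

*Proof.* By Lemma 5 we may use $R\in(0,\infty)$ as the independent variable. With a dot denoting $d/dR$, equations (5) and (6) become
$$\frac{\dot b}b=-\frac\theta{RN},\qquad \dot N=\frac{N-1}R+R\Big(\lambda-b+\frac{\theta b-1}N\Big).$$
Given two solutions, compare them at the same value of $R$. Set $u=\log(b_1/b_2)$ and $v=N_1-N_2$. Then
$$\dot u=\frac{\theta\,v}{RN_1N_2},\qquad 
\dot v=\Big(\frac1R+\frac{R(1-\theta b_2)}{N_1N_2}\Big)v+R\Big(\frac\theta{N_1}-1\Big)(b_1-b_2).\tag{8}$$
By Lemma 5, $u(0+)=0$, the function $v$ is bounded, and $\theta/N_1-1>0$.

Suppose $u\not\equiv0$. After exchanging the solutions if necessary, there is a point $R_0$ at which $u>0$ and $\dot u>0$, hence $v>0$. Both $u$ and $v$ stay positive beyond $R_0$. Indeed, $u$ increases while $v>0$, and at a first zero of $v$ equation (8) would give $\dot v>0$.

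For large $R$ we have $\theta b_2<1$, so $\dot v\ge v/R$. Then $v$ is unbounded, a contradiction.

Therefore $u\equiv0$, and $v\equiv0$ by (8). By (5), $x=(1-N)/R+(\lambda-b)R$ is the same function of $R$ for both solutions. So is $g=b^{-1/\theta}$. The two solutions coincide. ∎

## 5. Proof of Theorem 1

**Existence of maximizers.** For any $\lambda>0$, we may restrict the supremum defining $K(\lambda)$ to
$$\{g\ge0:\ \|g\|_2=1,\ E(g)\le\lambda\}.$$
This set is compact in $L^2(\gamma)$. On it, $r$ is continuous and positive, and $E$ is lower semicontinuous. So $K(\lambda)$ is finite and attained. By Ehrhard's inequality, there is a nondecreasing maximizer.

For $g=e^{\varepsilon x}$ we have $E(g)=\varepsilon^2$ and $r(g)=e^{-\theta\varepsilon^2}$. Taking $\varepsilon$ small shows that $K(\lambda)>\lambda$ when $\lambda>1/\theta$. So maximizers are then nonconstant.

Let $g$ be any nondecreasing maximizer, scaled so that $K(\lambda)\|g\|_q^\theta=1$. We show that it solves (1). It minimizes
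$$\mathcal F(g)=\|g'\|_2^2+K(\lambda)\|g\|_q^2-\lambda\|g\|_2^2\ \ge0.$$
Since $g$ is continuous, $\{g>0\}=(a,\infty)$ for some $a\ge-\infty$. Variations compactly supported in this interval show that $g$ is smooth there and satisfies the differential equation in (1).

**Strict monotonicity.** On $(a,\infty)$, the function $u=g'\ge0$ solves the linear equation
$$u''-xu'+\big(\lambda-1-(q-1)g^{q-2}\big)u=0.$$
A zero of $u$ would be a double zero. It would force $u\equiv0$, and then $g$ would be constant. So $g'>0$.

**The endpoint $a$ is finite.** Suppose $a=-\infty$. The function $g'\varphi$ is positive and integrable on $\mathbb R$, so it cannot be nonincreasing. By (7), $b(x_0)>\lambda$ for some $x_0$. As $b$ decreases, we may take $x_0\le-1$.

Put $v=g^{1/k}$, so that $b=v^{-2}$, and let $v_0=v(x_0)$. On $(-\infty,x_0]$,
$$vv''+(k-1)v'^2+|x|vv'=\frac{1-\lambda v^2}k\ge\delta>0.$$
Choose $\eta>0$ with $(k-1)\eta^2+2v_0\eta\le\delta/2$, and let $\zeta=v'-\eta/|x|$. Wherever $\zeta\le0$, we get $v''\ge\delta/(2v_0)+\eta$, and hence $\zeta'\ge\delta/(2v_0)$.

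So if $\zeta\le0$ at one point, then $\zeta<0$ to the left of it and $\zeta\to-\infty$ as $x\to-\infty$. This is impossible, since $\zeta>-\eta$. Therefore $v'>\eta/|x|$ on $(-\infty,x_0]$, which contradicts $0<v\le v_0$.

**The boundary condition.** By (7), $g'\varphi$ increases near $a$. So $\kappa=g'(a+)\in[0,\infty)$ exists. Suppose $\kappa>0$, and replace $g$ on $[a-\varepsilon,a+\varepsilon]$ by its affine interpolant. Then $\|g'\|_2^2$ changes by $-\kappa^2\varphi(a)\varepsilon/2+o(\varepsilon)$. The other terms of $\mathcal F$ change by $O(\varepsilon^{1+q})$. This contradicts minimality. So $\kappa=0$ and $g\in C^1(\mathbb R)$.

Proposition 6 now gives (a). The formula for $K(\lambda)$ follows from our normalization, since $\theta/q=p-1$.

**Part (b).** Apply $\mathcal F\ge0$ to $g^*$ and use Lemma 4. For optimality, use (4) and approximate $g_\lambda$ in $H^1(\gamma)$ by functions $\varepsilon+G$ with $\varepsilon>0$ and $0\le G\in C_c^\infty$.

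**Part (c).** Note that $k(q-1)=k-2$. For $g=x^k$,
$$g''-xg'+kg=k(k-1)\,g^{q-1}.$$
For $g=(x^2-2k+1)^k$,
$$g''-xg'+2kg=4k(k-1)(2k-1)\,g^{q-1}.$$
As $k>1$, the truncations in (c) are $C^1$. If $g$ solves (1) with right side $cg^{q-1}$, then $c^{-1/\theta}g=g_\lambda$ by uniqueness. Hence $K(\lambda)=c\,(\int g^qd\gamma)^{1-p}$, which gives both constants. ∎

*Remark.* For the single value $\lambda=k$ and $1<q<2$, equation (1) is the self-similar equation of the dead-core problem, where the profile $x_+^k$ is well known [GS]. For $p=2$ the equation is linear, and (2) is a Gaussian counterpart of the sharp Nash inequality of Carlen and Loss [CL].

## 6. The function $\Theta$

From now on $1<p\le2$, so $\theta\le1$. Write $s_\lambda=r(g_\lambda)$ and $E_\lambda=E(g_\lambda)=\lambda-K(\lambda)s_\lambda$.

### 6.1 The extremals cover every value of $r$

The function $K$ is finite and convex on $(0,\infty)$, hence continuous. Let $\lambda_j>1/\theta$ tend to $\lambda\ge1/\theta$. By compactness, a subsequence of $g_{\lambda_j}/\|g_{\lambda_j}\|_2$ converges in $L^2(\gamma)$ to a nondecreasing maximizer for $K(\lambda)$. For $\lambda>1/\theta$, uniqueness therefore shows that $s_\lambda$ and $E_\lambda$ are continuous.

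At $\lambda=1/\theta$ we use the Arnold–Dolbeault inequality for $\gamma$:
$$E(g)\ge A_0(r(g))\ge\frac{1-r(g)}\theta.$$
If $\theta<1$, the second inequality is strict for nonconstant $g$. If $\theta=1$, equality in the Poincaré inequality requires $g$ to be affine, hence constant because $g\ge0$. So $K(1/\theta)=1/\theta$, and only constants are maximizers. It follows that $s_\lambda\to1$ and $E_\lambda\to0$ as $\lambda\downarrow1/\theta$.

For any fixed $g$ we have $(\lambda-E(g))/r(g)\le K(\lambda)\le\lambda/s_\lambda$. Thus $\limsup_{\lambda\to\infty}s_\lambda\le r(g)$. Taking exponentials for $g$ gives $s_\lambda\to0$.

If $\lambda\ne\lambda'$, equation (1) shows that $g_\lambda$ and $g_{\lambda'}$ are not proportional. By Theorem 1(a),
$$K(\lambda')>\frac{\lambda'-E_\lambda}{s_\lambda}=K(\lambda)+\frac{\lambda'-\lambda}{s_\lambda}.$$
Hence $s_\lambda$ is strictly decreasing and $K'(\lambda)=1/s_\lambda$. So $\lambda\mapsto s_\lambda$ is a homeomorphism from $(1/\theta,\infty)$ onto $(0,1)$, and $\Theta$ is well defined.

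Since $E(g)\ge\lambda-K(\lambda)r(g)$ for all $g$, with equality at $g_\lambda$, we conclude that for $0<s<1$
$$\Theta(s)=\min\{E(g):r(g)=s\}=\max_{\lambda>1/\theta}\big(\lambda-K(\lambda)s\big).\tag{9}$$
The slope $-K(\lambda)$ of the supporting line at $s_\lambda$ is continuous and strictly monotone in $\lambda$. So $\Theta$ is $C^1$, decreasing and strictly convex, and
$$-s_\lambda\Theta'(s_\lambda)=\frac{K(\lambda)}{K'(\lambda)}=\lambda-E_\lambda.\tag{10}$$

### 6.2 Proof of Theorem 3(a) and (b)

Let $g=g_\lambda$. From (5), (6) and $g''/g'=(1-N)/R$, we obtain
$$(Ng'^2\varphi)'=(\theta b-1)gg'\varphi,\qquad (RNg'^2\varphi)'=N^2g'^2\varphi+(\theta b-1)g^2\varphi.\tag{11}$$
By Lemma 5, $N$ is bounded, $R$ grows at most linearly, and $g'/g$ decreases. So $g$ and $g'$ grow at most exponentially. Integrating (11) over $(a,\infty)$ therefore produces no boundary terms. The normalization of $g_\lambda$ also gives
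$$\int_a^\infty bg^2d\gamma=\int g^qd\gamma=K(\lambda)\|g\|_q^2=(\lambda-E_\lambda)\|g\|_2^2.$$

The second identity in (11) yields
$$\theta(\lambda-E_\lambda)=1-\frac{\int_a^\infty N^2g'^2d\gamma}{\|g\|_2^2}\ge1-n_\lambda^2E_\lambda>1-\theta^2E_\lambda.\tag{12}$$
The first identity and Gaussian integration by parts yield $\frac12\int xg^2d\gamma=\frac\theta q\int xg^qd\gamma>0$. The increasing functions $x$ and $g^\theta$ are strictly positively correlated under $g^qd\gamma$. Therefore
$$\lambda-E_\lambda=\frac{\int g^qd\gamma}{\int g^2d\gamma}>\frac{\int xg^qd\gamma}{\int xg^2d\gamma}=\frac1{p\theta}.\tag{13}$$

Set $y(\ell)=\Theta(e^{-\ell})$. By (10), (12) and (13),
$$y(0+)=0,\qquad y'>\max\Big\{\frac1\theta-\theta y,\ \frac1{p\theta}\Big\}.$$
The solution of the corresponding equation is $Y(\ell)=\theta^{-2}\psi(e^{-\theta\ell})$, so $y>Y$. Moreover $Y'=\theta^{-1}\max\{e^{-\theta\ell},1/p\}$. This is the larger of the $\ell$-derivatives of $A_0(e^{-\ell})$ and $\Lambda(e^{-\ell})$, which proves (a).

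In (b) we have $n_\lambda=1/\lambda<1$. Then (10) and (12) give
$$\frac{K'}K\le\frac{\theta\lambda^2-1}{\lambda(\lambda-1)}=\theta+\frac1\lambda-\frac{1-\theta}{\lambda-1}.$$
Integrating from $\lambda=1/\theta$, where $K=1/\theta$, proves (b). ∎

### 6.3 The asymptotics of $\Theta$

Let $\omega(a)$ be the infimum of $E(g)$ over functions vanishing on $(-\infty,a]$. The substitution $w(\xi)=(g\sqrt\varphi)(a+\xi)$ identifies $\omega(a)$ with the lowest Dirichlet eigenvalue on $(0,\infty)$ of
$$-\partial_\xi^2+\frac{a^2}4-\frac12+\frac{a\xi}2+\frac{\xi^2}4.$$
For a lower bound, drop $\xi^2/4$. For an upper bound, test with $\mathrm{Ai}((a/2)^{1/3}\xi-\alpha)$. As $a\to\infty$, this gives
$$\omega(a)=\frac{a^2}4+\alpha\Big(\frac{a^2}4\Big)^{1/3}+O(1).\tag{14}$$

*Upper bound for $\Theta$.* Choose $a$ with $\bar\Phi(a)^{p-1}=s$. By Hölder's inequality, every $g$ vanishing on $(-\infty,a]$ has $r(g)\le s$. Since $\Theta$ decreases, (9) gives $\Theta(s)\le\omega(a)$.

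*Lower bound for $\Theta$.* For small $s$, choose $a$ with $\bar\Phi(a)^{p-1}=s\Lambda^2$. Let $g$ be the nondecreasing minimizer in (9), with $\|g\|_2=1$. Then $g(a)^q\bar\Phi(a)\le s^{q/2}$, so
$$\|\min(g,g(a))\|_2^2\le g(a)^\theta s^{q/2}\le s\,\bar\Phi(a)^{1-p}=\Lambda^{-2}.$$
Hence $\|(g-g(a))_+\|_2\ge1-1/\Lambda$, and $\Theta(s)\ge(1-1/\Lambda)^2\omega(a)$.

For both choices of $a$ we have $a^2/4=\Lambda+O(\log\Lambda)$. The first expansion in Theorem 3(d) now follows from (14). ∎

## 7. The function $\Xi$ and the proof of Theorem 2

Let $s(a)=J_m(a)^p/J_{m+1}(a)$. This function is continuous, takes values in $(0,1)$, and tends to $1$ as $a\to-\infty$. By Hölder's inequality, $s(a)\le\bar\Phi(a)^{p-1}$, which tends to $0$ as $a\to\infty$. So its range is $(0,1)$.

Suppose $G\ge0$, $\int G\,d\gamma=1$ and $\int G^pd\gamma=1/s(a)$. The exponent conjugate to $p$ is $m+1$, so
$$\int xG\,d\gamma\le a+\int(x-a)_+G\,d\gamma\le a+J_{m+1}(a)^{1/(m+1)}s(a)^{-1/p}=a+\frac{J_{m+1}(a)}{J_m(a)}.$$
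Equality holds for $G_a=(x-a)_+^m/J_m(a)$, which satisfies both constraints. So $\Xi$ is well defined, and
$$\Xi(s)=\max\Big\{\int xG\,d\gamma:\ G\ge0,\ \int G\,d\gamma=1,\ \int G^pd\gamma=\frac1s\Big\}.\tag{15}$$
This also holds at $s=1$, where $G\equiv1$.

**Proof of Theorem 3(c).** Let $\hat G_j$ be the coefficients of $G$ in the orthonormal Hermite basis. Nelson's hypercontractive inequality [N] states that $\sum_j(p-1)^j\hat G_j^2\le\|G\|_p^2$. Since $G_a$ is not affine, it gives
$$1+(p-1)\,\Xi(s)^2<s^{-q}.$$
The remaining inequality follows from $(p-1)(1-\sigma)\le1-\sigma^{p-1}$ with $\sigma=s^q$.

**End of the proof of Theorem 3(d).** As $a\to\infty$, we have $J_\beta(a)\sim c_\beta a^{-\beta-1}\varphi(a)$ with $c_\beta>0$. Therefore
$$4\Lambda(s(a))=a^2+2\log a+O(1),\qquad \Xi(s(a))^2=a^2+O(1).$$
This gives the second expansion and completes the proof of Theorem 3. ∎

**Proof of Theorem 2.** We have shown that $\Theta$ and $\Xi$ are well defined and that $\Theta$ has the stated properties.

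Assume $CD(\rho,\infty)$. Let $f\in\mathcal A_+$ and $g=f^{p/2}$. Then $r(g^*)=r_t(f)(z)$ and $\Gamma(g)=\frac{p^2}4f^{p-2}\Gamma(f)$. Lemma 4 and (9) give (F) with $A=\Theta$. Lemma 4 and (15), applied to $G=f^*/\nu(f)$, give (R) with $B=\Xi^2$.

By Theorem 3(a) and (c), $\Theta>A_0$ and $\Xi^2<B_0$ on $(0,1)$. So each of our inequalities implies the corresponding one with $A_0$ or $B_0$. By the known characterization recalled in Section 1, each implies $CD(\rho,\infty)$.

For optimality, use the model identities (4). Approximate $g_\lambda$ in $H^1(\gamma)$, and $G_a$ in $L^p(\gamma)$, by functions $\varepsilon+G$ with $\varepsilon>0$ and $0\le G\in C_c^\infty$. In the limit, (F) gives $A(s_\lambda)\le\Theta(s_\lambda)$, and (R) gives $B(s(a))\ge\Xi(s(a))^2$. Both parametrizations cover $(0,1)$, and constant functions cover $s=1$. ∎
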